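\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gI}{{\mathfrak I}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gs}{{\mathfrak s}}
\newcommand{\End}{\operatorname{End}}
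\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lr}[1]{\langle{#1}\rangle}

\subjclass[2020]{Primary 11G10; Secondary 11F80, 11R37, 14K15}
\keywords{semistable abelian variety, group scheme, conductor, ray class group}

\begin{document}
\title[Favorable 2-torsion and arbitrary conductor]{Abelian varieties with favorable 2-torsion\\ and arbitrary conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{/\Q}$ be a favorable abelian surface of prime conductor $N$ satisfying the class field criterion of Brumer and Kramer. They proved that a semistable abelian variety $B$, with $B[2]$ filtered by $d$ copies of $A[2]$, is isogenous to $A^d$ if its conductor is exactly $N^d$. We drop the assumption on the conductor. If at most three primes of the associated quintic field divide $N$, then only finitely many simple semistable $B$, in all dimensions together, are good outside $N$ and have such a filtration. All but $A$ are purely toric at $N$. A second ray class criterion, satisfied for $N=277$, shows that $A$ is the only one.

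For every abelian variety $B$ of odd conductor, semistable or not, we also bound the dimension of the part of $B$ prime to $A$ in terms of its conductor and the constituents of $B[2]$. The theorems of Brumer and Kramer for surfaces and threefolds are special cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In each fixed dimension, there are finitely many isogeny classes of abelian varieties over $\Q$ with good reduction outside a prime $N$ \cite{Fal}. Much less is known when the dimension is free. Extending the method of Fontaine \cite{Fon}, Schoof \cite{Sch} classified the semistable ones for several small $N$, using discriminant bounds to list the simple group schemes that can occur in their torsion. To reach larger $N$, Brumer and Kramer \cite{BK} prescribe the simple group scheme in advance. We recall their setting.

\begin{Def}\label{amiable}
An abelian surface $A_{/\Q}$ of odd prime conductor $N$ is {\em favorable} if $F=\Q(A[2])$ is the Galois closure of a quintic field $F_0$ of discriminant $\pm16N$, totally ramified at $2$. Then $\Gal(F/\Q)=\cS_5$. The stabilizer of an unordered pair of letters fixes a field $K$ of degree $10$, with a single prime $\gp$ over $2$. Let $rk_j$ be the $2$-rank of the ray class group of $K$ of modulus $\gp^j\infty$. Call $A$ {\em amiable} if $rk_2=0$ and $rk_4\le1$.
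\end{Def}

By \cite[Theorem 1.3]{BK}, if $A$ is amiable and $B$ is semistable of conductor $N^d$, with $B[2]$ filtered by $d$ copies of $A[2]$, then $B$ is isogenous to $A^d$. The same authors later defined amiability for threefolds with group $\cS_7$ and proved the same statement for them \cite{BK7}. For surfaces $B$ of conductor at most $1500$, Booker and Sutherland \cite{BS} have since obtained a full classification, assuming modularity and GRH.

In \cite{BK} and \cite{BK7}, the conductor $N^d$ is the smallest one compatible with $B[2]$. Without that restriction, $A[2]$ has a non-split self-extension of exponent $2$, and Schoof's theorem on $p$-divisible groups no longer applies \cite[Remark B.4]{BK}. Our first two theorems make no assumption on the conductor exponent.

Let $\gI(A)$ be the set of isogeny classes of simple semistable abelian varieties $B_{/\Q}$, of any dimension, with good reduction outside $N$ and $B[2]$ filtered by copies of $A[2]$. Write $t_q$ for the number of primes of $F_0$ over $q$. If $A$ is amiable, then either $N\equiv5\pmod 8$ and $t_N=3$, or $N\equiv3\pmod8$ and $t_N\in\{2,4\}$, by Lemma \ref{tN}. Let $C$ be the elliptic curve over $\F_N$ which is the abelian part of the reduction of $A$.

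\begin{theo}\label{finite}
Let $A$ be an amiable surface with $t_N\le3$. Then $\gI(A)$ is finite, and each member other than $A$ has purely toric reduction at $N$.
\begin{enumerate}[{\rm i)}]
\item If $t_N=3$, there are at most $4+\ord_2|C(\F_{N^2})|$ such members.
\item If $t_N=2$, there is at most one, and its dimension is divisible by $4$.
\end{enumerate}
\end{theo}

This covers all five conductors $277$, $349$, $461$, $797$, $971$ singled out in \cite{BK}.

When $t_N=3$, one completion of $F_0$ is the unramified quadratic extension of $\Q_N$. Its two embeddings form a pair of letters, and so determine a prime $\gn$ of $K$ of norm $N$. Let $rk'_j$ be the $2$-rank of the ray class group of $K$ of modulus $\gp^j\gn\infty$.

\begin{theo}\label{only}
Let $A$ be a favorable surface with $t_N=3$, $rk_2'=0$ and $rk_4'\le1$. Let $B_{/\Q}$ be semistable with good reduction outside $N$. If every composition factor of the Galois module $B[2]$ is $A[2]$ or trivial, then $B$ is isogenous to a power of $A$.
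\end{theo}

The criterion holds for $N=277$; see Appendix \ref{data}.

Our last theorem applies to every amiable surface or threefold. It allows further bad primes, any type of reduction at them, and any composition factors. Write $\Omega(M)$ for the number of prime factors of $M$, counted with multiplicity.

\begin{theo}\label{ineq}
Let $A$ be amiable, of dimension $g=2$ or $3$. Let $B_{/\Q}$ be any abelian variety of odd conductor and let $d$ be the multiplicity of $A[2]$ as a composition factor of $B[2]$. Then the conductor of $B$ is $N^dM$ for an integer $M$. Write $B\sim A^a\times B'$ with $\Hom(A,B')=0$.
\begin{enumerate}[{\rm i)}]
\item If $M=1$, then $B$ is isogenous to $A^d$.
\item If $B[2]$ is filtered by copies of $A[2]$, then
$$
\dim B'\ \le\ g\sum_q \max\{1,t_q-1\}\,\ord_q(M)\ \le\ 2g^2\,\Omega(M).
$$
\item In general, $\dim B'\le\kappa\,\Omega(M)$, where $\kappa$ depends only on $A$ and on the set of simple modules occurring in $B[2]$. If each of these is $A[2]$ or trivial, one may take $\kappa=4g^2+1$.
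\end{enumerate}
\end{theo}

Part (i) gives the main theorems of \cite{BK} and \cite{BK7} without their hypotheses on the semistability, dimension and filtration of $B$. The first inequality of (ii) is attained in arbitrarily large dimension (Example \ref{sharp}).

One would like to know whether $\gI(A)=\{A\}$ for every amiable $A$. We have not settled this. We know no example of the purely toric varieties allowed by Theorem \ref{finite}, and we do not prove finiteness when $t_N=4$.

We collect what is needed from the work of Brumer and Kramer in \S\ref{review}. In \S\ref{selfdual}, complex conjugation is used to show that self-dual extensions of $A[2]$ by itself are symplectic. In \S\ref{ring}, we study the order generated by the Galois action on a Tate module. It is a matrix ring over a local ring $R$, possibly non-commutative, with an augmentation ideal $J$ coming from $A$. As in Wiles' work on deformation rings \cite{Wil}, the relevant invariant is the order of $J/J^2$. Frobenius at $N$ bounds this order, while semistability gives $J^2=Jy$ for a single element $y$. Taking the determinant of $y$ proves Theorem \ref{finite}. Theorem \ref{only} is proved in \S\ref{ray}. Theorem \ref{ineq} follows from a counting lemma in \S\ref{count}, which takes the place of Schoof's theorem.

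Write $G=G_\Q$, and let $\cI_q$ be an inertia subgroup of $G$ at $q$. The $2$-adic Tate module of $B$ is $\T_2(B)$. Unramified refers to finite places only. We use freely Faltings' theorems \cite{Fal} that $\T_2(B)\otimes\Q$ is semisimple and that $\Hom(B_1,B_2)\otimes\Z_2=\Hom_G(\T_2(B_1),\T_2(B_2))$.

\section{Some review of amiable fields}\label{review}

Let $A$ be amiable of dimension $g=2$ or $3$, and put $E=A[2]$. In both cases $F_0$ has degree $2g+1$, and $K$ is the fixed field of the stabilizer of $\{1,2\}$. The group $\Gal(F/\Q)=\cS_{2g+1}$ acts on $E$ as on the even weight subspace of $\F_2^{2g+1}=\bigoplus\F_2e_i$. This module is absolutely irreducible, and the dot product $\lr{\ ,\ }$ is a perfect alternating pairing on it. Inertia at $2$ acts through a $(2g+1)$-cycle, so $E^{\cI_2}=0$ and $F/K$ is unramified over $2$.

Fix $\sigma$ in $\cI_N$ generating its maximal pro-$2$ quotient, and a Frobenius $\phi$ at $N$. We arrange that $\sigma$ acts as $(12)$ and that $\phi$ fixes the letters $1$ and $2$. The rank of $\sigma-1$ is one on both $\T_2(A)$ and $E$.

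A finite Galois module is {\em flat} if it prolongs to a finite flat group scheme over $\Z_2$. Sums, subquotients and Cartier duals of flat modules are flat. Put $\gh=\End_{\F_2}(E)$ and $\D=\F_2[\varepsilon]/(\varepsilon^2)$. A cocycle $x\colon G\to\gh$ defines an extension $W_x=E\otimes\D$ of $E$ by $E$, with action $(1+\varepsilon x)\rho_E$. Let $\cF\subseteq H^1(G,\gh)$ be the group of classes for which $W_x$ is flat and unramified outside $2N$. For a class $x$ with coefficients in any $\F_2[\Gal(F/\Q)]$-module, let $L_x/F$ be the extension cut out by the homomorphism $x|_{G_F}$.

\begin{prop}[Brumer and Kramer]\label{input}\hfill
\begin{enumerate}[{\rm i)}]
\item Restriction $\cF\to H^1(\cI_N,\gh)$ is injective.
\item The narrow class number of $K$ is odd, and $F$ is not totally real.
\item Let $g=2$ and $x\in\cF$. The conductor exponent of $L_x/F$ over $2$ is $0$, $2$ or $4$. If it is $4$, then $x(G_F)$ contains the endomorphism of $E$ induced by a product of two disjoint transpositions.
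\end{enumerate}
\end{prop}

\begin{proof}
Any prolongation of $E$ over $\Z_2$ is biconnected, and hence unique. If $x\in\cF$ is trivial on $\cI_N$, then $(\sigma-1)^2=0$ on $W_x$ and the conductor exponent of $W_x$ at $N$ is $2$. So $W_x$ comes from a class in the group denoted $\Ext^1_{[2],\underline{E}}(\mathcal E,\mathcal E)$ in \cite{BK,BK7}. That group vanishes by \cite[Proposition 6.1.21]{BK} and \cite[\S2]{BK7}, giving (i).

For either $g$, amiability includes the conditions that the narrow class number of $K$ is odd and that the ray class group of modulus $\gp^{2g}\infty$ has $2$-rank at most $1$. If $K$ were totally real, the unit theorem would make that rank at least the $2$-rank of $(\cO_K/\gp^{2g})^\times$, which exceeds $1$. This gives (ii).

Item (iii) is \cite[Propositions 5.2.17, 5.3.12, 5.3.13 and Lemma 5.3.9]{BK}. The endomorphism is called $\gamma_9$ there, and is the square of a $4$-cycle.
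\end{proof}

Let $h\mapsto h^*$ be the adjoint on $\gh$ and put $\gs=\{h\mid h=h^*\}$. The endomorphisms
$$
f_{ij}\colon v\mapsto\lr{v,e_i+e_j}(e_i+e_j),\qquad i<j,
$$
form a basis of $\gs$, cf.\ \cite[\S2.2]{BK2}. They have trace zero, their sum is the identity, and $(ij)$ acts on $E$ as $1+f_{ij}$. Since $G$ permutes them, Shapiro's lemma gives
\begin{equation}\label{shapiro}
H^1(G,\gs)\simeq\Hom(G_K,\F_2).
\end{equation}
View elements of $\gs$ as graphs on $2g+1$ vertices. The map $\gs\to E$ sending $f_{ij}$ to $e_i+e_j$ has the section $v\mapsto\sum(v_i+v_j)f_{ij}$. Hence
\begin{equation}\label{cutcyc}
\gs=\gs_{\rm cut}\oplus\gs_{\rm cyc},\qquad \gs_{\rm cut}\simeq E.
\end{equation}
The graphs in $\gs_{\rm cut}$ are bipartite, and those in $\gs_{\rm cyc}$ have all degrees even.

\begin{lem}\label{tN}
Let $g=2$. If $N\equiv5\pmod8$, then $\phi$ acts as a transposition and $t_N=3$. Otherwise $N\equiv3\pmod 8$, and $\phi$ has order $3$ or $1$ in $\cS_5$, with $t_N=2$ or $4$ respectively.
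\end{lem}

\begin{proof}
By \cite[Proposition 1.2]{BK}, the discriminant of $F_0$ is $16N^*$ with $N^*\equiv5\pmod 8$. So $F_0$ has two complex places if $N\equiv5\pmod 8$, and one if $N\equiv3\pmod8$.

As in \cite{Ser}, consider the second Stiefel--Whitney class in ${\rm Br}(\Q)[2]$ of the permutation representation of degree $5$. It is trivial at unramified primes. It is also trivial at $2$, because the mod $2$ cohomology of the decomposition group in $\cS_5$ is inflated from its unramified quotient. At $\infty$, it is non-trivial exactly when $F_0$ has two complex places. At $N$, it is the cup product of a ramified quadratic character with the unramified character given by the sign of $\phi$. So it is non-trivial there exactly when $\phi$ is odd. Now apply the product formula.
\end{proof}

\section{Extensions of exponent 2}\label{selfdual}

The $\D$-dual of $W_x$ is $W_{x^*}$. As a Galois module it is isomorphic to the Cartier dual, so $\cF$ is stable under $x\mapsto x^*$.

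\begin{lem}\label{sympl}
If $x=x^*$ in $H^1(G,\gh)$, then $x$ is represented by a cocycle with values in $\gs$.
\end{lem}

\begin{proof}
By assumption, $W_x$ has an invariant $\D$-bilinear form $b$ lifting $\lr{\ ,\ }$. Schur's lemma gives $\lambda\in\F_2$ with
$$
b(v,w)+b(w,v)=\varepsilon\lambda\lr{\ov v,\ov w}.
$$
By Proposition \ref{input}(ii), a complex conjugation $c$ moves some letter $i$. It also fixes some letter $k$. If $v$ lifts $e_i+e_k$, then $\lr{c\ov v,\ov v}=1$, whereas $b(cv,v)=b(v,cv)$ by invariance. Thus $\lambda=0$ and $b$ is symmetric.

Now $b(v,v)/\varepsilon$ is an invariant linear form on $E$, so it is zero. Hence $b$ is alternating, and a symplectic basis of $E$ lifts to one of $W_x$. In that basis, the cocycle has values in $\gs$.
\end{proof}

\begin{Def}
An extension $0\to S\to X\to S'\to0$ of $\F_2[G]$-modules is {\em minimal at} $q$ if the connecting map $(S')^{\cI_q}\to H^1(\cI_q,S)$ is zero.
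\end{Def}

This is a linear condition on the extension class. When $S$ and $S'$ are unramified at $q$, it says that $X$ is unramified at $q$. In general it does not imply semistability.

\begin{prop}\label{minimal}\hfill
\begin{enumerate}[{\rm i)}]
\item A flat extension of $E$ by $E$, minimal at every odd prime, splits.
\item An extension of $\F_2$ by $E$, minimal at every prime, splits.
\item The classes of flat extensions of $E$ by $\F_2$, minimal at every odd prime, form a space of dimension at most $g$.
\end{enumerate}
\end{prop}

\begin{proof}
i) Let $x\in\cF$ be the class and let $\Theta=\sigma-1$ act on $E$. The restriction of $x$ to $\cI_N$ is given by $x(\sigma)$ modulo $(\sigma-1)\gh$. Minimality means that $x(\sigma)$ lies in
$$
\gh_0=\{h\in\gh\mid h(\ker\Theta)\subseteq\im\Theta\}.
$$
The codimension of $\gh_0$ in $\gh$ is $(2g-1)^2$. That of its subspace $(\sigma-1)\gh$ is the dimension $(2g-1)^2+1$ of the centralizer of $\Theta$. The trace vanishes on $(\sigma-1)\gh$ but not on $\gh_0$. So a minimal class is trivial on $\cI_N$ exactly when $\tr x(\sigma)=0$.

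The adjoint preserves $\gh_0$ and the trace. Hence $x+x^*$ is trivial on $\cI_N$, and $x=x^*$ by Proposition \ref{input}(i). By Lemma \ref{sympl}, we may take $x(\sigma)$ in $\gs$, where the trace is zero. Another application of Proposition \ref{input}(i) gives $x=0$.

ii) By \eqref{shapiro} and \eqref{cutcyc}, the class corresponds to an unramified character of $G_K$ of order dividing $2$. Use Proposition \ref{input}(ii).

iii) Such an extension splits over $\cI_q$ for each odd $q$. Indeed, at $N$ the value of its cocycle on $\sigma$ is a linear form on $E$ vanishing on $\ker\Theta$, and so it factors through $\Theta$. Thus the dual classes in $H^1(G,E)$ inject into $H^1(\Q_2,E)$, by (ii).

Over $\Z_2$, the dual extension prolongs to an extension of $\Z/2$ or $\mu_2$ by $A[2]$. In the second case, pull back along the map $\Z/2\to\mu_2$ which is generically an isomorphism. Either way, the local class comes from $H^1_{\rm fppf}(\Z_2,A[2])=A(\Q_2)/2A(\Q_2)$. This space has dimension $g$, since $A(\Q_2)[2]=0$.
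\end{proof}

\section{The order generated by Galois}\label{ring}

In this section $g=2$. Let $B$ be semistable and good outside $N$, with $B[2]$ filtered by copies of $E$. Let $\Lambda$ be the $\Z_2$-algebra generated by $G$ in $\End(T)$, where $T=\T_2(A\times B)$.

As a left module, $\Lambda$ embeds in a power of $T$, so its only simple module is $E$. Lifting matrix units from $\Lambda/{\rm rad}\,\Lambda=\Mat_4(\F_2)$, we find that $\Lambda=\Mat_4(R)$ for a local $\Z_2$-order $R$ with residue field $\F_2$. The ring $R$ need not be commutative. The action on $\T_2(A)$ gives a homomorphism $R\to\Z_2$. Call its kernel $J$, so that $R=\Z_2\oplus J$. By semisimplicity,
\begin{equation}\label{factors}
R\otimes\Q=\Q_2\times R_1\times\dots\times R_k,\qquad J\otimes\Q=R_1\times\dots\times R_k,
\end{equation}
where each $R_i$ is simple, say of dimension $n_i^2$ over its center. Non-isogenous simple abelian varieties have no $2$-adic constituent in common. So at most $k$ isogeny classes other than $A$ occur among the simple factors of $B$.

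\begin{lem}\label{tangent}
There is a linear injection $\lambda\mapsto x_\lambda$ of $\Hom(J/J^2,\F_2)$ into $\cF$, and $(\sigma-1)^2=0$ on $W_{x_\lambda}$.
\end{lem}

\begin{proof}
The form $\lambda$ defines a ring homomorphism $R\to\D$, equal to $\varepsilon\lambda$ on $J$. This makes $\D^4$ a $\Lambda$-module $W_{x_\lambda}$, with $x_\lambda$ linear in $\lambda$. Any finite $\Lambda$-module is a subquotient of a power of $T$. It is therefore flat, unramified outside $2N$ and killed by $(\sigma-1)^2$. If $\lambda\ne0$, then $\Lambda$ maps onto $\Mat_4(\D)$, so the extension does not split.
\end{proof}

\begin{lem}\label{normal}
After conjugation in $\Mat_4(R)$, we have
$$
\sigma-1=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]\oplus Z,\qquad Z\in\Mat_2(J),\qquad Z^2=0.
$$
The entries of $Z$ generate the $\Z_2$-module $J/J^2$. The lower right $2\times2$ block $\Psi$ of $\phi$ satisfies $\Psi Z=NZ\Psi$, and its image $\Psi_A$ in $\Mat_2(\Z_2)$ represents Frobenius on $\T_2(C)$.
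\end{lem}

\begin{proof}
The matrix $\Theta=\sigma-1$ has square zero and has a unit entry. Choose a row $\ell$ and a column $v$ with $\ell\Theta v=1$. Replacing $\ell$ by $\ell-(\ell v)\ell\Theta$, we also have $\ell v=0$. Then
$$
R^4=\Theta vR\oplus vR\oplus(\ker\ell\cap\ker\ell\Theta)
$$
as right modules. The last summand is $\Theta$-stable, and is free of rank $2$ because $R$ is local. This gives the block form. The entries of $Z$ lie in $J$ because $\Theta$ has rank one on $\T_2(A)$.

If $\lambda\colon J/J^2\to\F_2$ kills the entries of $Z$, then $x_\lambda$ is trivial on $\cI_N$. So $\lambda=0$ by Proposition \ref{input}(i) and Lemma \ref{tangent}, and the entries generate.

Finally, $\phi\sigma\phi^{-1}=\sigma^N$ gives $\phi\Theta=N\Theta\phi$, whose lower right block is $\Psi Z=NZ\Psi$. The matrix $\Psi_A$ gives the action of $\phi$ on the subquotient $\ker\Theta/\im\Theta$ of $\T_2(A)$, which is $\T_2(C)$ by \cite{Gro}.
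\end{proof}

\begin{prop}\label{principal}
Put $\nu=\ord_2\left((N-1)^2\,|C(\F_{N^2})|\right)$. Then $|J/J^2|\le2^\nu$. If $t_N\le3$, the basis can be chosen so that $y=Z_{12}$ satisfies $J^2=Jy$.
\end{prop}

\begin{proof}
Modulo $J^2$, Lemma \ref{normal} gives
\begin{equation}\label{linear}
\Psi_AZ\equiv NZ\Psi_A.
\end{equation}
These are four linear relations among four generators of $J/J^2$. If $\alpha,\beta$ are the eigenvalues of $\Psi_A$, then $\alpha\beta=N$, and the determinant of the relations is
\begin{multline*}
(\alpha-N\alpha)(\beta-N\beta)(\alpha-N\beta)(\beta-N\alpha)\\
=N^2(N-1)^2\left((N+1)^2-(\alpha+\beta)^2\right)=N^2(N-1)^2\,|C(\F_{N^2})|.
\end{multline*}
This proves the first claim.

Modulo $2$, the matrix $\Psi_A$ gives the action of $\phi$ on the even weight vectors supported on $\{3,4,5\}$. If $t_N\le3$, that action is not scalar. After conjugating by an element of ${\rm GL}_2(\Z_2)$, the second basis vector $w$ and $\Psi_Aw$ form a basis of $\Z_2^2$. By \eqref{linear}, the entries $y=Z_{12}$ and $z=Z_{22}$ of $Zw$ then generate $J/J^2$. Nakayama's lemma gives $J=Ry+Rz$.

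The second column of $Z^2=0$ reads
$$
yz=-Z_{11}\,y,\qquad z^2=-Z_{21}\,y.
$$
Hence $Jz=Ryz+Rz^2\subseteq Jy$, and so $J^2=Jy+Jz=Jy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take for $B$ the product of any finite set of distinct members of $\gI(A)$ other than $A$. By Proposition \ref{principal}, right multiplication by $y$ on the lattice $J$ has cokernel of order at most $2^\nu$. Thus $y$ is invertible in each $R_i$, and its determinant on $J\otimes\Q$ has valuation at most $\nu$.

The determinant of $y$ on $R_i$ is the $n_i$-th power of the norm to $\Q_2$ of its reduced norm. That norm lies in $2\Z_2$, since $y$ is topologically nilpotent. Therefore
\begin{equation}\label{sum}
n_1+\dots+n_k\le\nu.
\end{equation}
The bound does not depend on $B$, so $\gI(A)$ has at most $\nu$ members besides $A$.

Write $\T_2(B)\otimes\Q=U^4$, where $U$ is a module over $R_1\times\dots\times R_k$, of dimension $d=\frac12\dim B$ over $\Q_2$. Since $y$ is invertible on $U$, the rank of $Z$ on $U^2$ is at least $d$. So $\sigma-1$ has rank $2d=\dim B$ on $U^4$, which means that $B$ is purely toric at $N$.

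If $t_N=3$, then $\ord_2(N-1)=2$ by Lemma \ref{tN}, and (i) follows.

If $t_N=2$, then $N\equiv3\pmod8$ and the characteristic polynomial of $\Psi_A$ is $X^2+X+1$ modulo $2$. Hence $|C(\F_{N^2})|$ is odd and $\nu=2$. Suppose that some $R_i$ is a field. Then $Z\ne0$ over $R_i$, so $\Psi Z=NZ\Psi$ forces the two eigenvalues of $\Psi$ to have ratio $N$. This is impossible, as their reductions are distinct. So every $n_i\ge2$, and \eqref{sum} leaves only $k=0$, or $k=1$ with $n_1=2$. In the latter case, the irreducible constituents of $\T_2(B)\otimes\ov\Q_2$ have dimension $8$. This proves (ii).
\end{proof}

\begin{Rem}
When $t_N=4$, the four entries of $Z$ still generate the left ideal $J$. If $\Hom(A,B)=0$, the two columns of $Z$ therefore have no common kernel on $U$, so $Z$ has rank at least $d/2$. Thus the toric rank of $B$ at $N$ is at least $\frac34\dim B$.
\end{Rem}

\section{The second ray class criterion}\label{ray}

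Assume the hypotheses of Theorem \ref{only} on $A$. Since $rk_j\le rk_j'$, the surface $A$ is amiable. Label the letters so that $\phi$ acts as $(34)$.

Let $\cX_j$ be the group of classes $x$ in $H^1(G,\gs)$ such that $L_x/F$ is unramified at odd primes and has conductor exponent at most $j$ over $2$. It is stable under the two projections of \eqref{cutcyc}.

The primes of $K$ over $N$ correspond to the orbits of $\lr{(12),(34)}$ on pairs of letters. Those which ramify in $F/K$ correspond to $\{12\}$, $\{34\}$ and $\{35,45\}$. Call them $\gn_{12}$, $\gn$ and $\gn_{35}$. Two quadratic characters of $\Gal(F/K)$ will be needed. The sign character $\chi$ ramifies at all three primes. The character $\delta$, giving the action on $\{1,2\}$, ramifies only at $\gn_{12}$.

\begin{lem}\label{Xj}
Under \eqref{shapiro}, $\cX_2$ is spanned by $\chi$ and $\delta$, and $\dim\cX_4/\cX_2\le1$. In particular, the classes in $\cX_2$ vanish on $G_F$.
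\end{lem}

\begin{proof}
If $x$ corresponds to the character $\xi$, then $L_x$ is the compositum of the conjugates of the field cut out by $\xi|_{G_F}$. Now $F/K$ is unramified outside $\gn_{12}\gn\,\gn_{35}$, and has tame ramification of degree $2$ at these primes. So $x$ lies in $\cX_j$ exactly when $\xi$ has modulus $\gp^j\gn_{12}\gn\,\gn_{35}\infty$. A unique element of the span of $\chi$ and $\delta$ cancels the ramification of $\xi$ at $\gn_{12}$ and $\gn_{35}$. Hence $\dim\cX_j=rk_j'+2$.
\end{proof}

\begin{prop}\label{oneclass}
There is at most one non-zero $x\in\cF$ such that $(\sigma-1)^2=0$ on $W_x$. For this class, $\sigma-1$ has rank $4$ on the $\F_2$-space $W_x$.
\end{prop}

\begin{proof}
Let $E_2$ consist of the vectors of $E$ supported on $\{3,4,5\}$, and let $E_1$ be its orthogonal complement. Then $E=E_1\oplus E_2$ is a decomposition stable under $\sigma$ and $\phi$. For the group $\lr\sigma/\lr{\sigma^2}$, the module $E_1$ is free and $E_2$ is trivial.

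Let $x\in\cF$ satisfy $(\sigma-1)^2=0$ on $W_x$. Then $x(\sigma^2)=0$, so $x|_{\cI_N}$ is inflated from
$$
H^1(\lr\sigma/\lr{\sigma^2},\gh)=\End(E_2).
$$
The resulting element $\mu(x)$ is the $\End(E_2)$-block of $x(\sigma)$. It determines $x$, by Proposition \ref{input}(i), and $\sigma-1$ has rank $2+\rank\mu(x)$ on $W_x$. So it suffices to show that $\mu(x)$ is $0$ or $1$.

Since $\mu(x)$ commutes with $\phi$, it lies in the span of $1$ and $f_{34}$, and is self-adjoint. Hence $x=x^*$. By Lemma \ref{sympl} we may regard $x$ as a class in $H^1(G,\gs)$, and by Proposition \ref{input}(iii) it lies in $\cX_4$. Since $\dim\cX_4/\cX_2\le1$, one of the two components of $x$ lies in $\cX_2$, and so vanishes on $G_F$. Thus $x(G_F)$ is contained in $\gs_{\rm cut}$ or in $\gs_{\rm cyc}$.

A product $(ij)(kl)$ of disjoint transpositions acts as $1+f_{ij}+f_{kl}$. Its graph is the complete graph on five vertices with two disjoint edges removed. This graph contains a triangle and has a vertex of degree $3$, so it lies in neither summand. By Proposition \ref{input}(iii), the conductor exponent of $L_x/F$ is at most $2$. Hence $x$ is in the span of $\chi$ and $\delta$.

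The element $x(\sigma)$ of $\gs$ is fixed by $\sigma$. It is therefore a combination of $f_{12}$, the $f_{1j}+f_{2j}$ and the $f_{ij}$, with $i,j\ge3$. Only the last three contribute to $\mu(x)$. The coefficient of such an $f_{ij}$ is $1$ exactly when the character ramifies at the corresponding prime. Thus $\mu(\delta)=0$, while $\mu(\chi)=f_{34}+f_{35}+f_{45}$ is the identity of $E_2$.
\end{proof}

The next proof is the rearrangement argument of Fontaine and Schoof \cite{Fon,Sch}.

\begin{lem}\label{notrivial}
If $B$ is as in {\rm Theorem \ref{only}}, then $B[2]$ has no trivial composition factor.
\end{lem}

\begin{proof}
A composition series of the Galois module $B[2^n]$ induces a filtration of the group scheme over $\Z_2$, with factors $A[2]$, $\mu_2$ and $\Z/2$. Consider a subquotient
$$
0\to\Z/2\to X\to Y\to0,\qquad Y=A[2]\text{ or }\mu_2.
$$
The connected component $X^0$ splits this sequence over $\Z_2$, so $2X=0$. We claim that the points of $X^0$ are stable under $G$.

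If $Y=\mu_2$, the extension is given by a quadratic character, unramified outside $N$ and trivial on the decomposition group at $2$. It is trivial because $N\equiv5\pmod8$, so $G$ acts trivially on $X$.

If $Y=A[2]$, the class lies in $H^1(G,E)\subseteq H^1(G,\gs)$. Semistability and the splitting at $2$ put it in $\cX_2$. By Lemma \ref{Xj}, it is inflated from $H^1(\cS_5,E)$. That group is zero, since $E\oplus\F_2$ is induced from the trivial module of $\cS_4$ and $H^1(\cS_4,\F_2)\simeq H^1(\cS_5,\F_2)$. So the Galois module $X$ splits. The splitting over $\Q_2$ is unique, which proves the claim.

We may therefore move all factors $\Z/2$ to the top of the series. If $r$ is the $2$-rank of the reduction of $B$ at $2$, we obtain a quotient of $B[2^n]$ of order $2^{nr}$ whose field of points is a $2$-extension of $\Q$ unramified outside $N$. The Galois group of such an extension has cyclic abelianization, so it is cyclic and the field lies in $\Q(\mu_N)$. For a prime $q\equiv1\pmod N$, it follows that $2^{nr}$ divides $|B(\F_q)|$ for every $n$. Thus $r=0$, and neither $\Z/2$ nor $\mu_2$ occurs.
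\end{proof}

\begin{proof}[Proof of Theorem \ref{only}]
By Lemma \ref{notrivial}, the results of \S\ref{ring} apply. Suppose that $J\ne0$. By Lemma \ref{tangent} and Proposition \ref{oneclass}, $\Hom(J/J^2,\F_2)$ has exactly one non-zero element $\lambda$. Choose $z\in J$ with $\lambda(z)=1$. Then $R=\Z_2[z]$ is commutative and $J=zR$. By \eqref{factors}, $R$ is reduced.

Write $Z=zZ'$ with $Z'\in\Mat_2(R)$. The rank of $\sigma-1$ on $W_{x_\lambda}$ is $2+\rank\lambda(Z)$, and equals $4$ by Proposition \ref{oneclass}. So $\lambda(Z)$ is invertible. It is the reduction of $Z'$, and hence $Z'$ is invertible. Now $Z^2=0$ gives $z^2=0$, a contradiction.

Thus $R=\Z_2$, so $\T_2(B)$ is a power of $\T_2(A)$ and $B$ is isogenous to a power of $A$.
\end{proof}

\section{Arbitrary odd conductors}\label{count}

By a {\em lattice} we mean a free $\Z_2$-module $T$ of finite rank with a continuous action of $G$, ramified at finitely many primes. Put $\ov T=T/2T$. For a simple module $S$, let $m_S$ be its multiplicity in $\ov T$, and define
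$$
e_q(T)=\sum_Sm_S\dim S^{\cI_q}-\rank T^{\cI_q}\ \ge0.
$$

\begin{lem}\label{counting}
Let $P$ and $T$ be lattices with $\ov P$ simple. Let $\Sigma$ be a set of primes. For $q\in\Sigma$, assume that $P^{\cI_q}\to\ov P^{\,\cI_q}$ is onto, and that $\ov P^{\,\cI_q}$ has $c_q$ generators as a module over the decomposition group. For each simple $S$, suppose that the extensions of $\ov P$ by $S$ of exponent $2$ which are subquotients of $P\oplus T$ and are minimal at all $q\in\Sigma$ span a space of dimension at most $h(S)$. Then
$$
\rank\Hom_G(P,T)\ \ge\ m_{\ov P}-\sum_Sm_S\,h(S)-\sum_{q\in\Sigma}c_q\,e_q(T).
$$
\end{lem}

\begin{proof}
For a finite quotient $W$ of $T$, let $m_S(W)$ be the multiplicity of $S$ in $W$ and put $\epsilon_q(W)=\sum m_S(W)\dim S^{\cI_q}-\len W^{\cI_q}$. We show by induction on the length of $W$ that
\begin{equation}\label{length}
\len\Hom_G(P,W)\ \ge\ m_{\ov P}(W)-\sum_Sm_S(W)\,h(S)-\sum_{q\in\Sigma}c_q\,\epsilon_q(W).
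\end{equation}

Take an exact sequence $0\to S\to W\to W'\to0$ with $S$ simple. Let $D_q$ be the image of $(W')^{\cI_q}$ in $H^1(\cI_q,S)$, so that $\dim D_q=\epsilon_q(W)-\epsilon_q(W')$. Let $H$ be the image of the last map in the exact sequence
$$
0\to\Hom_G(P,S)\to\Hom_G(P,W)\to\Hom_G(P,W')\to H^1(G,\Hom(\ov P,S)).
$$
The class of $\psi\colon P\to W'$ is that of the extension $X=Y/2Y$ of $\ov P$ by $S$, where $Y\subseteq P\oplus W$ is the pullback of $W$ along $\psi$. Thus $X$ is a subquotient of $P\oplus T$.

Let $q\in\Sigma$. The connecting map $\ov P^{\,\cI_q}\to H^1(\cI_q,S)$ of $X$ is equivariant for the decomposition group. It has values in $D_q$, by naturality and the surjectivity assumption. The space of such maps has dimension at most $c_q\dim D_q$. The classes in $H$ for which all these maps vanish are minimal at every $q\in\Sigma$. Hence
$$
\dim H\le h(S)+\sum_{q\in\Sigma}c_q\dim D_q,
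$$
which gives the induction step.

Now take $W=T/2^nT$. Then $m_S(W)=nm_S$ and $\epsilon_q(W)\le n\,e_q(T)$. The left side of \eqref{length} is $n\rank\Hom_G(P,T)+O(1)$, being the length of the kernel modulo $2^n$ of a fixed linear map between lattices. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $T=\T_2(B)$, so that $m_E=d$. Write $m_1$ for the multiplicity of the trivial module, and $\sum'$ for sums over the simple modules other than $E$ and $\F_2$. Put $e_q=e_q(T)$ and $e=\sum_{q\ne2}e_q$.

For odd $q$, the Swan conductor of $T$ is the sum of those of the composition factors of $\ov T$. So the conductor exponent of $B$ at $q$ is $e_q+\sum m_S\,\gf_q(S)$, where $\gf_q$ is the Artin conductor exponent. Since $E$ has conductor $N$, the integer $M$ exists. A flat $\F_2[G]$-module unramified outside $2$ has its points in $\Q(i)$, by Fontaine's ramification bound; see \cite{Fon,BK1}. So each non-trivial composition factor ramifies at an odd prime, and
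\begin{equation}\label{Omega}
e+{\sum}'m_S\le\Omega(M).
\end{equation}

First apply Lemma \ref{counting} with $P=\T_2(A)$ and $\Sigma$ the set of odd primes. The surjectivity assumption holds at $N$ because $\sigma-1$ has rank one on both $P$ and $E$. We may take $c_q=\max\{1,t_q-1\}\le2g$, as follows. For $q=N$, the module $E^{\cI_N}$ is isomorphic to the permutation module on $\{3,\dots,2g+1\}$, on which $\phi$ has $t_N-1$ orbits. For $q\ne N$, Frobenius has $t_q$ cycles, so its fixed space in $E$ has dimension $t_q-1$. For $k>1$, the eigenspace of a primitive $k$-th root of unity in $\ov\F_2$ has dimension equal to the number of cycles of length divisible by $k$. As $2g+1$ is prime, this number is less than $t_q$ unless $t_q=1$.

Since $E$ is absolutely irreducible, $\rank\Hom_G(P,T)=a$. By Proposition \ref{minimal}, we may take $h(E)=0$ and $h(\F_2)=g$. For any other $S$, a minimal extension ramifies only at $2$, $N$ and the primes where $S$ ramifies. So $h(S)$ can be chosen to depend only on $A$ and $S$. We obtain
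\begin{equation}\label{first}
d-a\le\sum_{q\ne2}c_qe_q+g\,m_1+{\sum}'m_S\,h(S).
\end{equation}

Next we bound $m_1$. Let $r$ be the $2$-rank of the reduction of $B$ at $2$. Each trivial factor is \'etale or multiplicative over $\Z_2$, so $m_1\le2r$. The dual lattice $T^*$ is isogenous to $T(-1)$. It therefore has the same $m_S$ as $T$, and the same $e_q$ for odd $q$. Over $\Q_2$, the lattice $T$ has an unramified quotient of rank $r$. Since $E^{\cI_2}=0$, it follows that
$$
e_2(T^*)\le m_1+{\sum}'m_S\dim S-r.
$$

Apply Lemma \ref{counting} to $P=\Z_2$ and $T^*$, with $\Sigma$ the set of all primes and $c_q=1$. Denote the bounds by $h'(S)$; they depend only on $S$. We may take $h'(\F_2)=0$, since $\Q$ has no unramified extension, and $h'(E)=0$ by Proposition \ref{minimal}(ii). The Weil bounds give $(T^*)^G=0$. Hence $m_1\le\sum'm_Sh'(S)+e+e_2(T^*)$, and so
\begin{equation}\label{second}
\tfrac12m_1\le r\le e+{\sum}'m_S\left(h'(S)+\dim S\right).
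\end{equation}

Finally,
$$
\dim B'=g(d-a)+\tfrac12m_1+\tfrac12{\sum}'m_S\dim S.
$$
Together with \eqref{Omega}, \eqref{first} and \eqref{second}, this gives $\dim B'\le\kappa\,\Omega(M)$. If the sums $\sum'$ are empty, then $m_1\le2e$ and $d-a\le4ge$, so $\kappa=4g^2+1$ suffices. This proves (iii). In (ii), we have $m_1=0$ and $e_q=\ord_q(M)$, so \eqref{first} is the claim. In (i), \eqref{Omega} and \eqref{second} show that $B[2]$ is filtered by copies of $E$, and (ii) applies.
\end{proof}

\begin{Rem}
When $B$ is semistable and all composition factors of $B[2]$ are trivial, \eqref{second} reduces to $\dim B\le\Omega(M)$. That case is due to Brumer and Kramer, who prove a sharper form in \cite[Theorem 5.3]{BK3}.
\end{Rem}

\appendix

\section{Some examples}\label{data}

Fields, curves and their amiability are taken from \cite[Tables 1 and 2]{BK}, where the ray class groups were computed under GRH. No further class group computation is needed.

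\begin{Ex}
The primes $277$, $349$, $461$ and $797$ are $5$ modulo $8$, so $t_N=3$. For $N=971$, the field $F_0$ is defined by $x^5+2x^4-2$. Modulo $971$, this has the double root $-8/5$. Under $x=2(w+1)/5$, the remaining factor becomes a multiple of $w^3+5w-10$, which is irreducible modulo $971$. So $t_N=2$, and Theorem \ref{finite} applies in all five cases.
\end{Ex}

\begin{lem}\label{unit}
Let $A$ be an amiable surface with $t_N=3$, and let $\gp_0$ be the prime of $F_0$ over $2$. Suppose that $\alpha\in F_0^\times$ has square norm, is a unit outside $\gp_0$, and is a square times an element of $1+\gp_0^j$ in the completion at $\gp_0$. If $\alpha$ is not a square modulo the unramified prime of degree one over $N$, then $rk_j'=rk_j$.
\end{lem}

\begin{proof}
Let $u\in K$ be the product of the two conjugates of $\alpha$ indexed by the pair defining $K$. The real places of $K$ correspond to the two pairs of complex conjugate embeddings of $F_0$, so $u$ is totally positive. At $\gp$, it is a square times an element of $1+\gp^j$.

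With the labels of \S\ref{ray}, the residue of $u$ at $\gn$ is that of $\alpha_3\alpha_4$. Since $\alpha_1$ and $\alpha_2$ have the same residue in $\F_N$, the norm condition shows that $\alpha_3\alpha_4$ and $\alpha_5$ have the same quadratic character. So $u$ is not a square modulo $\gn$. By reciprocity applied to $u$, every quadratic character of modulus $\gp^j\gn\infty$ is unramified at $\gn$.
\end{proof}

\begin{Ex}
For $N=277$, we have $F_0=\Q(r)$ with $r^5+r^4-2r^2-r-1=0$, and $\pi=r-1$ generates $\gp_0$. The unit $\alpha=r^3+r^2+r$ has norm $1$, and $\alpha\equiv1+\pi^3\pmod2$. The simple root modulo $277$ is $20$, where $\alpha\equiv20\cdot12^2$ is not a square. Hence $rk_2'=rk_2=0$ by Lemma \ref{unit}.

We next show that $rk_4=0$. Put $s=r_1+r_2$, $p=r_1r_2$ and $b=\pi_1\pi_2$. Then $s$ is a uniformizer at $\gp$. The residue of $\pi_2/\pi_1$ is a primitive fifth root of unity, so the residue $\omega$ of $b/s^2$ generates $\F_4^\times$. A resultant computation gives
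$$
N_{K/\Q}(s+1)=N_{K/\Q}(s+p)=-1.
$$
Since $K$ has two real places, $u_1=\alpha_1\alpha_2$ and $u_2=\pm p(s+1)(s+p)$ are totally positive units, for a suitable sign. Using $p\equiv1+s+b\pmod2$, we find that modulo $\gp^4$,
$$
u_1\equiv1+s^3+sb\equiv1+\omega^2s^3,\qquad u_2/p^2\equiv1+sb\equiv1+\omega s^3.
$$
These generate $(1+\gp^3)/(1+\gp^4)$, and $1+\gp^2\subseteq(1+\gp^3)K_\gp^{\times2}$. By reciprocity, each quadratic character of modulus $\gp^4\infty$ has modulus $\gp^2\infty$. So $rk_4=rk_2=0$, and therefore $rk_4'\le1$. Theorem \ref{only} applies.
\end{Ex}

\begin{Ex}
The Jacobian of $y^2=4x^5+4x^4-4x^3+1$ is amiable, of conductor $N=17389$. If $\theta$ is a root of the quintic, then $\alpha=-1/\theta$ has norm $4$ and satisfies $\alpha=\beta^2(1-\alpha-\alpha^2)$, where $\beta=2/\alpha^2$ is a uniformizer at $\gp_0$. Moreover $1-\alpha-\alpha^2\equiv(1+\beta)^2\pmod{\gp_0^4}$. The simple root modulo $N$ is $-2659$, and $2659$ is not a square modulo $N$. By Lemma \ref{unit}, $rk_j'=rk_j$ for $j\le4$, so Theorem \ref{only} applies.
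\end{Ex}

\begin{Ex}\label{sharp}
The surface $A$ of conductor $277$ is the Jacobian of $y^2=f(x)$, where $f=4x^5-8x^3+8x^2-4x+1$. Let $B_1$ be the Jacobian of $y^2=(1-4x)f(x)$, so that $B_1[2]\simeq A[2]$. This curve has a model reducing to $y^2+y=x^5$ modulo $2$. Since $256f(1/4)=97$, its only bad fibers are at $97$ and $277$, each with a single node. So $B_1$ has conductor $97\cdot277$.

Modulo $97$, the polynomial $f$ is the product of a linear factor and an irreducible quartic, so $t_{97}=2$. For $B=A^a\times B_1^k$ we have $M=97^k$ and $\dim B'=2k$. Thus the first inequality of Theorem \ref{ineq}(ii) is an equality.
\end{Ex}

\end{document}
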